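\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\w{\mathbf{w}}
\def\WW{\mathsf{W}}
\def\CC{\mathcal{C}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{On the Logarithmic Conjugacy Classes of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(W,S)$ be a Coxeter system of finite rank. An element $w$ is \emph{logarithmic}, or straight, if $\ell(w^k)=k\ell(w)$ for all $k\geq1$. We prove that when $W$ is infinite and irreducible, the alternating product of the Poincar\'e series of its standard parabolic subgroups is an Euler product, with one factor for each conjugacy class of \emph{prime} logarithmic elements. The identity holds with coefficients in any finite-dimensional representation of the Artin monoid, so it extends Ihara's formula from trees to locally finite buildings of every irreducible non-spherical type. It yields a closed formula for the number of logarithmic classes of each length, and an exact formula for the conjugacy growth series of every Coxeter group. Finally, we prove a prime geodesic theorem: an infinite, irreducible, non-affine Coxeter group of growth rate $\omega$ has $\omega^n/n+O(\theta^n)$ conjugacy classes of length $n$, for some $\theta<\omega$.
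\end{abstract}

\maketitle

\section{Introduction}

A classic formula of Steinberg~\cite{St} counts the elements of a Coxeter group by length. The Poincar\'e series $W(t)=\sum_w t^{\ell(w)}$ satisfies
\begin{equation}\label{eq:steinberg}
\frac1{W(t)}=\sum_{J}(-1)^{|J|}\,\frac{t^{\ell(w_J)}}{W_J(t)}\,,
\end{equation}
where $W_J$ runs over the finite standard parabolic subgroups and $w_J$ is the longest element of $W_J$. Conjugacy classes correspond to words written in a circle, and one would like a cyclic counterpart of this formula.
\begin{quote}
\centering\emph{How many conjugacy classes of a Coxeter group have a given minimal length?}
\end{quote}

Boothby, Burkert, Eichwald, Ernst, Green and Macauley~\cite{BBEEGM} studied such circular words. They asked for a cyclic version of Matsumoto's theorem and for a description of the logarithmic elements, and they enumerated the cyclically fully commutative (CFC) elements. Both structural questions were answered by Marquis~\cite{Ma14,Ma21,Ma}, after work of He and Nie~\cite{HN} in affine type. Less is known about counting the classes. There are exact formulas for right-angled groups~\cite{CHM}, and the generating function is rational for affine groups~\cite{Ev}. For the other infinite irreducible groups, the best general result we know is that of Ciobanu and Genevois~\cite{CG}, building on Gekhtman and Yang~\cite{GY}: the number of classes of length at most $n$ lies between two constant multiples of $\omega^n/n$.

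We answer the question exactly. Suppose that $W$ is infinite, irreducible and not affine, and call $w$ \emph{prime} if it is logarithmic, has full support, and is not a proper power. Our main result, Theorem~\ref{thm:euler}, contains the identity
\begin{equation}\label{eq:intro}
\prod_{I\subseteq S}W_I(t)^{(-1)^{|S\setminus I|}}=\prod_{w}\frac1{1-t^{\ell(w)}}\,,
\end{equation}
where $w$ runs over the primes up to conjugacy. The left side is a rational function that can be read from the Coxeter graph by~\eqref{eq:steinberg}. The theorem also covers affine groups, and it allows the generators to be replaced by any matrices that satisfy the braid relations.

The identity has several ancestors. For free and partially commutative monoids, its analogues are Witt's necklace formula and the results of Viennot and Lalonde on heaps~\cite{Vi,La}. For the infinite dihedral group, the matrix version is a form of Ihara's formula for graphs~\cite{Ih,Ba}. Kang and McCallum~\cite{KM} introduced the alternating product of twisted Poincar\'e series for affine groups, proved an identity of this shape for algebraic groups of rank two, and conjectured one in higher rank. We understand that M.-H.~Kang and J.-K.~Yu have since treated further affine types, and we claim no priority in the affine case. We know of no earlier version for general Coxeter groups.

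Section~\ref{sec:coxeter} collects background, and Section~\ref{sec:prime} introduces the prime elements. In Section~\ref{sec:matrix}, we show that a convex function on the Davis complex factors a certain infinite matrix into triangular parts (Proposition~\ref{prop:sweep}). This is the main new tool, and in Section~\ref{sec:euler} it gives the Euler product. In Section~\ref{sec:enum}, we enumerate the logarithmic classes (Corollary~\ref{cor:necklace}) and then all classes in all Coxeter groups (Theorem~\ref{thm:growth}). Section~\ref{sec:asymptotic} proves the prime geodesic theorem (Theorem~\ref{thm:pgt}).

\section{Coxeter groups}\label{sec:coxeter}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite. A subset $J\subseteq S$ is \emph{spherical} if $W_J$ is finite. We write $I^\perp$ for the set of generators outside $I$ that commute with all of $I$. The centralizer of $g$ is $Z(g)$, and the smallest parabolic subgroup containing $g$ is $\Pc(g)$. The \emph{length} of a conjugacy class is the least length of its elements.

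We regard elements of $W$ as \emph{chambers}. The distance $d(x,y)=\ell(x^{-1}y)$ is the number of walls separating $x$ from $y$, and a gallery is minimal if and only if it crosses no wall twice. The reflection in a wall $H$ is $r_H$. The reflections in the walls crossed by a gallery of type $s_1\cdots s_m$ from $x$ generate $x\<s_1,\dots,s_m\>x^{-1}$. A \emph{residue} is a coset $R=xW_I$. Each chamber $y$ has a \emph{projection} $y'\in R$, the unique chamber of $R$ not separated from $y$ by a wall of $R$. It satisfies $d(z,y)=d(z,y')+d(y',y)$ for $z\in R$, and projection does not increase distances.

Let $X$ be the Davis complex with its CAT(0) metric. If $W$ is irreducible affine, we take $X$ to be Euclidean space, tiled by alcoves. We use the following standard facts~\cite{BH,Da}; for (X3) see~\cite{No}.
\begin{enumerate}[label=(X\arabic*)]
\item The action on $X$ is proper and cocompact. The walls form a locally finite family, and each bounds two closed convex half-spaces. A chamber $x$ is realized by a compact set $|x|$. The union of the chambers of any residue is an intersection of half-spaces.
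\item The stabilizer of a point is a finite parabolic subgroup, generated by the reflections in the walls through that point. It permutes the chambers containing the point simply transitively.
\item A geodesic that meets a wall in two points lies in that wall.
\item The displacement function $p\mapsto d_X(p,gp)$ is convex. The set $\Min(g)$ of its minima meets every nonempty closed convex $g$-invariant set. If $g$ has finite order, then $\Min(g)$ is its fixed set. Otherwise $\Min(g)$ is a union of axes, and the translation lengths of all such $g$ are bounded away from $0$.
\end{enumerate}
A reflection subgroup permutes simply transitively the closures of the components of the complement of its walls. For a finite parabolic subgroup $P$, we call such a closure a \emph{$P$-sector}. The group $P$ is regarded as part of the data of the sector.

A chamber is \emph{close} to a wall $H$ if no wall separates it from $H$. The chambers close to $H$ form a convex set, which includes all chambers that meet $H$. By Brink and Howlett~\cite{BrH}, only finitely many walls are close to a given chamber.

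\begin{theorem}[Deodhar, Krammer {\cite{De,Kr}}; see also {\cite[\S\S3--4]{CM}}]\label{thm:krammer}\hfill
\begin{enumerate}
\item Suppose $I$ has no spherical component and $uW_Iu^{-1}=W_{I'}$. Then $I'=I$ and $u\in W_I\times W_{I^\perp}$.
\item If $W$ is irreducible, then the normalizer of an infinite proper parabolic subgroup lies in a proper parabolic subgroup.
\item If $W$ is infinite, irreducible and not affine, and $\Pc(g)=W$, then $\<g\>$ has finite index in $Z(g)$.
\end{enumerate}
\end{theorem}

We also need the cyclic version of Matsumoto's theorem.

\begin{theorem}[Marquis {\cite[Theorem A]{Ma21}}]\label{thm:marquis}
Any two reduced expressions of conjugate logarithmic elements differ by braid relations and cyclic shifts.
\end{theorem}

\section{Logarithmic and prime elements}\label{sec:prime}

In this section, $W$ is infinite and irreducible. An element $g$ is \emph{essential} if $\Pc(g)=W$; such an element has infinite order. A wall is \emph{parallel} to $g$ if some positive power of $g$ preserves it. By local finiteness, a wall that lies within a bounded distance of $g^jx$ for infinitely many $j$ is parallel to $g$.

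\begin{lemma}\label{lem:log}
Let $w\neq1$ be logarithmic. Then $w$ has minimal length in its conjugacy class, no wall separating $1$ from $w$ is parallel to $w$, and $\Pc(w)=W_{\supp(w)}$.
\end{lemma}

\begin{proof}
The limit of $\ell(g^k)/k$ is a conjugacy invariant and is at most $\ell(g)$, which gives the first claim. The $\<w\>$-translates of a minimal gallery from $1$ to $w$ form a bi-infinite minimal gallery. It would cross a parallel wall repeatedly, so it crosses none.

Let $H$ separate $1$ from $w$, and let $R$ be a residue with stabilizer $\Pc(w)$. If $r_H\notin\Pc(w)$, then $R$ lies on one side of $H$, and infinitely many $w^j$ lie on the other. They are at constant distance from $R$, hence at bounded distance from $H$. So $H$ is parallel to $w$, a contradiction. The reflections $r_H$ generate $W_{\supp(w)}$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:stable}
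Let $g$ have infinite order. There is a parabolic subgroup $Q$ that contains a positive power of $g$ and is normalized by $Z(g^m)$ for all $m\geq1$. We have $Q=W$ if and only if $g$ is essential, and then all positive powers of $g$ are essential.
\end{lemma}

\begin{proof}
Choose $n\geq1$ so that $Q=\Pc(g^n)$ has least rank. Then $Q=\Pc(g^{nm})$ for all $m\geq1$, so $Z(g^m)$ normalizes $Q$. If $Q\neq W$, then $g$ is not essential by Theorem~\ref{thm:krammer}(ii). The rest is clear.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\gamma$ be a geodesic line, let $P$ be generated by the reflections in the walls containing $\gamma$, and let $O$ be a $P$-sector. Number the chambers of $O$ that contain a nondegenerate segment of $\gamma$ as $x_i$ ($i\in\Z$), in order along $\gamma$. Then the $x_i$ lie in this order on a minimal gallery. If $g$ preserves $O$ and translates $\gamma$, then each $x_i^{-1}gx_i$ is logarithmic.
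\end{lemma}

\begin{proof}
By (X3), the other walls meet $\gamma$ in a discrete set. Every point of $\gamma$ outside this set has stabilizer $P$ and lies in exactly one chamber of $O$. A wall separating $x_i$ from $x_{i+1}$ is not a wall of $P$, and it contains their common point on $\gamma$. By (X3) it meets $\gamma$ nowhere else, so no wall is crossed twice. Finally, $g$ shifts the indices.
\end{proof}

For essential $g$, let $W_g$ be the group generated by the reflections in the walls parallel to $g$. These are all of its reflections, since each element of $W_g$ commutes with a power of $g$. The closures of the components of the complement of the parallel walls are the \emph{lanes} of $g$.

If $W$ is affine, then $g$ acts on the affine subspace $\Min(g)$ as translation by a vector $\eta\neq0$, and a wall is parallel to $g$ exactly when it is parallel to $\eta$. Each lane is then the product of a compact polytope and a linear subspace $L$ containing $\eta$. Here $L$ is the intersection of the reflecting hyperplanes of the finite Weyl group that contain $\eta$.

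\begin{definition}
An element is \emph{thin} if it is essential and, in case $W$ is affine, satisfies $L=\R\eta$. An element is \emph{prime} if it is thin, logarithmic, and not a proper power in $W$.
\end{definition}

By Lemma~\ref{lem:log}, this agrees with the definition in the introduction. The next result is essentially part of Marquis's structure theory~\cite{Ma}. We include a proof in the form that we need.

\begin{prop}\label{prop:E}
Let $g$ be thin. There are a subgroup $E$, containing $Z(g^m)$ for all $m\geq1$, and a surjection $\tau\colon E\to\Z$ with kernel $W_g$ and $\tau(g)>0$. They do not change if $g$ is replaced by an element with which it has a common positive power.

The stabilizer in $E$ of a lane $\Sigma$ is generated by an element $h_\Sigma$ with $\tau(h_\Sigma)=1$. This element has a common positive power with $g$, and it is conjugate to a prime.

If $W$ is not affine, then $W_g$ is a finite parabolic subgroup, and it contains every finite subgroup normalized by a positive power of $g$. Its walls are exactly those containing a certain $E$-invariant axis $\gamma$ of $g$.
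\end{prop}

\begin{proof}
Suppose $W$ is not affine, and put $E=\bigcup_m Z(g^m)$. By Lemma~\ref{lem:stable} and Theorem~\ref{thm:krammer}(iii), the central subgroup $\<g^m\>$ has finite index in $Z(g^m)$. So each $u\in E$ satisfies $u^a=g^b$ for some $a>0$ and $b\in\Z$. The map $u\mapsto b/a$ is a homomorphism, being a multiple of the transfer on each $Z(g^m)$. Its absolute value is proportional to translation length, so its image is cyclic by (X4). Rescale it to obtain $\tau$.

The kernel $F$ of $\tau$ is an increasing union of finite groups. Finite subgroups of $W$ have bounded order, so $F$ is finite. A finite subgroup normalized by a power of $g$ is centralized by a further power, so it lies in $F$. In particular $F$ contains its parabolic closure. Hence $F$ is parabolic and $F=W_g$. The cyclic group $E/F$ acts on the fixed set of $F$, and so it has an axis $\gamma$ there. The walls containing $\gamma$ form a finite $g$-invariant set, so they are exactly the walls of $F$.

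Suppose $W$ is affine. Let $E$ consist of the elements whose linear part fixes $\eta$, and let $\tau(u)$ be the component of $up-p$ along $\eta$, which is independent of the point $p$. Then $\tau$ kills $W_g$. The stabilizer of a lane $\Sigma_0\times\R\eta$ acts by translations on the line through the barycenter of $\Sigma_0$. This line lies in no wall, so the action is faithful and proper. Hence $\tau$ has kernel $W_g$ and cyclic image, and we rescale it.

In both cases $W_g$ is simply transitive on lanes, so the stabilizer of $\Sigma$ is a complement $\<h_\Sigma\>$ to $W_g$. The element $h_\Sigma$ translates the line just constructed, and it has a common positive power with $g$. It is therefore thin, and by Lemma~\ref{lem:line} it has a logarithmic conjugate. Any root of $h_\Sigma$ lies in $E$, and $\tau(h_\Sigma)=1$, so $h_\Sigma$ is not a proper power.
\end{proof}

\begin{cor}\label{cor:lanes}
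The lanes preserved by a thin element $g$ form at most one $Z(g)$-orbit. If $g$ preserves $\Sigma$, then $g=h_\Sigma^n$ with $n=\tau(g)$, and the stabilizer of $\Sigma$ in $Z(g)$ is $\<h_\Sigma\>$. Sending $(w,n)$ to $w^n$ gives a bijection from pairs consisting of a prime class and an integer $n\geq1$ to the classes of thin elements that preserve a lane. These are exactly the classes of thin logarithmic elements.
\end{cor}

\begin{proof}
If $g$ preserves $\Sigma$ and $a\Sigma$, with $a\in W_g$, then $a^{-1}gag^{-1}\in W_g$ preserves $\Sigma$. So it is trivial, and $a\in Z(g)$. The second claim follows from Proposition~\ref{prop:E}. Thus the class of $g$ determines $n$ and the class of $h_\Sigma$. By Lemma~\ref{lem:log}, a thin logarithmic element $w$ preserves the lane $\Sigma$ containing $|1|$, and if $w$ is prime then $w=h_\Sigma$. This proves the rest.
\end{proof}

\section{The chamber matrix}\label{sec:matrix}

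Let $B^+$ be the Artin monoid, generated by $S$ subject only to the braid relations. Each $w\in W$ has a lift $\w\in B^+$, given by any reduced expression. We work in the algebra of formal rational linear combinations of elements of $B^+$, graded by length, and we put
\[
\WW_I=\sum_{w\in W_I}\w\,,\qquad \WW=\WW_S\,.
\]
Steinberg's proof of~\eqref{eq:steinberg} works here too. For spherical $J$, the elements whose left descent set contains $J$ sum to $\w_J\WW_J^{-1}\WW$. Inclusion--exclusion then gives
\begin{equation}\label{eq:inverse}
\WW^{-1}=\sum_{J\text{ spherical}}(-1)^{|J|}\,\w_J\WW_J^{-1}\,.
\end{equation}

Write $[b]$ for the class of $b\in B^+$ under the equivalence relation generated by $b_1b_2\sim b_2b_1$, and extend this notation linearly. Such a \emph{cyclic class} has a well-defined length and support, and it lies over a conjugacy class of $W$. By Theorem~\ref{thm:marquis}, conjugate logarithmic elements have the same cyclic class. Our aim is to compute $[\log\WW]$, and we do so over one conjugacy class at a time.

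Fix $g\in W$ and a subgroup $G$ of finite index in $Z(g)$ that contains $g$. Consider matrices $M$ with rows and columns indexed by chambers, such that $M(ux,uy)=M(x,y)$ for $u\in G$, and such that $M(x,y)$ is a formal combination of elements of $B^+$ lying over $x^{-1}y$. In each degree, each row has finitely many nonzero entries, so these matrices form an algebra. Define
\[
\Tr_g(M)=\frac1{[Z(g):G]}\sum_{x\in G\backslash W}[M(x,gx)]\,.
\]
The map $x\mapsto x^{-1}gx$ is $[Z(g):G]$-to-one from $G\backslash W$ onto the class of $g$, so the sum is finite in each degree.

The \emph{chamber matrix} $K$ has as its entry $K(x,y)$ the lift of $x^{-1}y$. It is a noncommutative version, for an infinite arrangement, of the matrix whose determinant was factored by Varchenko~\cite{Va}. As in work on that determinant (see~\cite{AM}), we will use projections onto faces.

\begin{lemma}\label{lem:trace}
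The part of $[\log\WW]$ lying over the class of $g$ is $\Tr_g\log K$. If $M$ and $M'$ equal the identity in degree $0$, then $\Tr_g\log(MM')=\Tr_g\log M+\Tr_g\log M'$.
\end{lemma}

\begin{proof}
The entry $K^k(x,y)$ is the part of $\WW^k$ lying over $x^{-1}y$, which gives the first claim. Next,
\[
[M(x,y)M'(y,gx)]=[M'(y,gx)M(gx,gy)]\,,
\]
and $(x,y)\mapsto(y,gx)$ is a $G$-equivariant bijection of pairs. So $\Tr_g(MM')=\Tr_g(M'M)$. If $D$ is the derivation that multiplies each term by its degree, it follows that $D\Tr_g\log M=\Tr_g(M^{-1}DM)$. This expression is additive under products.
\end{proof}

Let $K_R$ be the restriction of $K$ to a spherical residue $R$. If $y'$ is the projection of $y$ onto $R$, then $K(z,y)=K(z,y')K(y',y)$ for all $z\in R$. Hence for $x\in R$,
\begin{equation}\label{eq:gate}
\sum_{z\in R}K_R^{-1}(x,z)K(z,y)=
\begin{cases}K(x,y)&\text{if }y'=x,\\0&\text{otherwise.}\end{cases}
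\end{equation}
We will apply this with a different residue in each row, selected by a convex function.

Let $f\colon X\to\R$ be continuous and convex. Assume that $f\circ g=f$, and that $f\circ u-f$ is constant for each $u\in G$. For a sector $O$, let $Y(O)$ be the set of minima of $f$ on $O$, which may be empty.

For a chamber $x$, let $m(x)$ be the minimum of $f$ on $|x|$, attained on the compact convex set $M_x$. Choose $p_x\in M_x$ lying on as few walls as possible. Every wall through $p_x$ contains $M_x$. Otherwise, by (X3), we could leave that wall by moving slightly toward another point of $M_x$. So the stabilizer $P_x$ of $p_x$ is generated by the reflections in the walls containing $M_x$. Put $R_x=P_xx$, a spherical residue all of whose chambers contain $M_x$. Let $O_x$ be the $P_x$-sector containing $|x|$. The assignments $x\mapsto R_x$ and $x\mapsto O_x$ are $G$-equivariant.

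\begin{lemma}\label{lem:local}
The minimum of $f$ on $O_x$ is $m(x)$, and the walls containing $Y(O_x)$ are exactly the walls of $P_x$.
\end{lemma}

\begin{proof}
Near $p_x$, the sets $O_x$ and $|x|$ coincide. A local minimum of a convex function is global, which proves the first claim. If $q\in Y(O_x)$, then the segment from $p_x$ to $q$ lies in $Y(O_x)$, so it begins in $M_x$. By (X3), it lies in every wall of $P_x$. No other wall contains $p_x$.
\end{proof}

For a sector $O$, let $\CC_O$ be the set of chambers $x$ with $O_x=O$. Let $K_O$ be the restriction of $K$ to $\CC_O$, and let $G_O$ be the stabilizer of $O$ in $G$. If $g$ preserves $O$, put
\[
T_O=\sum_{x\in G_O\backslash\CC_O}[(\log K_O)(x,gx)]\,.
\]

\begin{prop}\label{prop:sweep}
Up to terms with spherical support, which occur only if $g$ has finite order,
\[
\Tr_g\log K=\frac1{[Z(g):G]}\sum_O T_O\,,
\]
where $O$ runs over representatives of the $G$-orbits of $g$-invariant sectors.
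\end{prop}

\begin{proof}
Define $A(x,z)=K_{R_x}^{-1}(x,z)$ for $z\in R_x$, and $A(x,z)=0$ otherwise. Put $B=AK$. By~\eqref{eq:gate}, we have $B(x,y)=K(x,y)$ if $|y|\subseteq O_x$, and $B(x,y)=0$ otherwise. Lemma~\ref{lem:trace} gives
\[
\Tr_g\log K=\Tr_g\log B-\Tr_g\log A\,.
\]
Each term on the right is a sum over sequences $x_0,x_1,\dots,x_k=gx_0$ whose consecutive pairs index nonzero entries. Note that $m(x_k)=m(x_0)$ and $|P_{x_k}|=|P_{x_0}|$.

Consider such a sequence for $A$. Since $M_{x_i}\subseteq|x_{i+1}|$, we have $m(x_{i+1})\leq m(x_i)$. So equality holds throughout, whence $M_{x_i}\subseteq M_{x_{i+1}}$ and $P_{x_i}\supseteq P_{x_{i+1}}$. These groups must then all be equal. Thus the $R_{x_i}$ are a single $g$-invariant spherical residue. It follows that $g$ has finite order and that the resulting terms have spherical support.

Now consider such a sequence for $B$. Since $|x_{i+1}|\subseteq O_{x_i}$, Lemma~\ref{lem:local} gives $m(x_{i+1})\geq m(x_i)$. So equality holds throughout, and $M_{x_{i+1}}\subseteq Y(O_{x_i})$. By the same lemma, $P_{x_i}\subseteq P_{x_{i+1}}$, and again these groups are all equal. Thus the $O_{x_i}$ are a single $g$-invariant sector $O$, and the sequence lies in $\CC_O$. On $\CC_O$, the matrices $B$ and $K$ agree.
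\end{proof}

\begin{lemma}\label{lem:term}
Let $g$ have infinite order and preserve the $P$-sector $O$. Suppose that $Y(O)$ is a line $\gamma$, and that the walls containing $\gamma$ are exactly those of $P$. Then $T_O=[\mathbf v]/[G_O:\<g\>]$ for a logarithmic conjugate $v$ of $g$.
\end{lemma}

\begin{proof}
If $x\in\CC_O$, then $M_x$ coincides with $\gamma$ near $p_x$. Conversely, a chamber of $O$ containing a segment of $\gamma$ lies in $\CC_O$, by (X3). So $\CC_O$ consists of the chambers $x_i$ of Lemma~\ref{lem:line}. Orient $\gamma$ so that $gx_i=x_{i+r}$ with $r>0$. The group $G_O$ acts freely by shifts of the index, with $r/[G_O:\<g\>]$ orbits.

Let $N$ be the matrix whose only nonzero entries are $N(x_i,x_{i+1})=K(x_i,x_{i+1})$. By Lemma~\ref{lem:line}, the $(x_i,x_j)$ entry of $(1-N)K_O$ vanishes for $j>i$. The same then holds for its logarithm. The proof of Lemma~\ref{lem:trace} applies to $G_O$-invariant matrices on $\CC_O$, so in computing $T_O$ we may replace $\log K_O$ by $-\log(1-N)$. The $(x_i,gx_i)$ entry of the latter is $K(x_i,gx_i)/r$. These entries are cyclic shifts of one another, so we may take $v=x_0^{-1}gx_0$.
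\end{proof}

\section{The Euler product}\label{sec:euler}

Let $\rho$ be a finite-dimensional complex representation of $B^+$. In other words, choose square matrices $\rho(s)$, not necessarily invertible, that satisfy the braid relations. Define
\[
W_I(\rho,t)=\sum_{w\in W_I}\rho(\w)\,t^{\ell(w)}\,,\qquad
\zeta(\rho,t)=\prod_{I\subseteq S}\det W_I(\rho,t)^{(-1)^{|S\setminus I|}}\,.
\]
By~\eqref{eq:inverse}, $\zeta(\rho,t)$ is a rational function, given explicitly by the finite parabolic subgroups. We write $\zeta(t)$ when $\rho$ is the trivial character.

\begin{theorem}\label{thm:euler}
Let $W$ be infinite and irreducible, and let $\mathcal P$ be a set of representatives for the primes up to conjugacy. Then
\[
\sum_{I\subseteq S}(-1)^{|S\setminus I|}\,[\log\WW_I]=\sum_{w\in\mathcal P}\sum_{n\geq1}\frac{[\w^n]}n\,.
\]
Consequently, for every $\rho$,
\[
\zeta(\rho,t)=\prod_{w\in\mathcal P}\det\bigl(1-\rho(\w)\,t^{\ell(w)}\bigr)^{-1}\,.
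\]
\end{theorem}

\begin{proof}
The second identity follows from the first by sending $[b]$ to $\tr\rho(b)\,t^{\ell(b)}$ and exponentiating. Since $[\log\WW_I]$ is the part of $[\log\WW]$ with support in $I$, the left side of the first identity is the part of $[\log\WW]$ with full support. By Lemma~\ref{lem:trace} and Corollary~\ref{cor:lanes}, it suffices to prove two statements:
\begin{enumerate}[label=(\alph*)]
\item if $g$ is not essential, then no term of $\Tr_g\log K$ has full support;
\item if $g$ is essential, then $\Tr_g\log K=[\w^n]/n$ when $g$ is conjugate to $w^n$ with $w$ prime, and $\Tr_g\log K=0$ otherwise.
\end{enumerate}

First, let $g=1$. We have $D[\log\WW]=[\WW^{-1}D\WW]$. By~\eqref{eq:inverse}, each term of this is a multiple of some $[b\w]$, where the support of $b$ lies in a spherical set $J$. If $b\w$ lies over $1$, then $w\in W_J$, so the support is not full.

For the other cases of (a), apply Proposition~\ref{prop:sweep} with $G=Z(g)$ and $f$ the displacement function of $g$. By (X4), $Y(O)=O\cap\Min(g)$ for every $g$-invariant sector $O$. Suppose $g\neq1$ has finite order and $x\in\CC_O$. Then $g$ fixes $p_x$, so $g\in P_x$. But no nontrivial element of $P_x$ preserves $O$. Hence every $T_O$ vanishes, and (a) holds.

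Suppose $g$ has infinite order and is not essential, and take $Q\neq W$ as in Lemma~\ref{lem:stable}. Let $H$ be a wall separating two chambers $x,y\in\CC_O$. We claim that $r_H$ normalizes $Q$, and we may assume $r_H\notin Q$. Then a residue with stabilizer $Q$ lies in one half-space $H^+$ of $H$. The points $p_x$ and $p_y$ are strictly on opposite sides of $H$, say with $p_y\notin H^+$. The axis of $g$ through $p_y$ stays within a bounded distance of that residue. So the distance to $H^+$ is a bounded convex function along the axis, and hence a positive constant. It follows that $H$ is parallel to $g$, and the claim follows from Lemma~\ref{lem:stable}.

By Theorem~\ref{thm:krammer}(ii), the reflections in the walls crossed by any gallery contributing to $T_O$ therefore lie in a proper parabolic subgroup. Such a gallery cannot have full support. This proves (a).

We turn to (b). We will choose $G$ and $f$ so that there is no $g$-invariant sector with $\CC_O\neq\emptyset$ unless $g$ is thin. For thin $g$, such sectors will correspond $G$-equivariantly to the $g$-invariant lanes, and they will satisfy the hypotheses of Lemma~\ref{lem:term}.

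If $W$ is not affine, take $G=Z(g)$, and let $f$ be the distance to the line $\gamma$ of Proposition~\ref{prop:E}. If $g$ preserves a $P$-sector $O$, then $P\subseteq W_g$, so $Y(O)=\gamma$. If also $\CC_O\neq\emptyset$, then $P=W_g$ by Lemma~\ref{lem:local}, and $O$ is a lane. Conversely, Lemma~\ref{lem:term} applies to every $g$-invariant lane.

If $W$ is affine, let $V$ be the fixed space of the linear part of $g$. That linear part is a product of reflections fixing $\eta$, so $L\subseteq V$. Let $G$ be generated by $g$ and the translations in $Z(g)$. Put
\[
f(p)=d_X(p,\Min(g))^2+\lambda(p)\,,\qquad\lambda(p)=\<p,z\>\,,
\]
where $z\in V\cap\eta^\perp$ is generic. By this we mean that $\lambda$ is nonzero on every intersection of $V$ with reflecting hyperplanes of the finite Weyl group that properly contains $\R\eta$.

Let $O$ be a $g$-invariant sector. Its walls are parallel to $\eta$, so it is preserved by the finite-order isometry $p\mapsto gp-\eta$. Averaging over this isometry is the orthogonal projection onto $\Min(g)$, and it preserves both $O$ and $\lambda$. So $Y(O)$ is the set of minima of $\lambda$ on the polyhedron $O\cap\Min(g)$. By genericity, it is empty or a line $\gamma$ parallel to $\eta$.

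Suppose $\CC_O\neq\emptyset$. By Lemma~\ref{lem:local}, $O$ coincides near $\gamma$ with a lane $\Sigma$, which is $g$-invariant. Then $\gamma$ is the set of minima of $\lambda$ on $\Sigma\cap\Min(g)$. The latter set is invariant under translation by $L$, so $L=\R\eta$ and $g$ is thin. Conversely, let $g$ be thin and preserve a lane $\Sigma$. Then $\Sigma\cap\Min(g)$ is nonempty and compact modulo $\R\eta$, so $\lambda$ is minimized on it along a single line. The sector that coincides with $\Sigma$ near this line satisfies the hypotheses of Lemma~\ref{lem:term}. These two constructions are mutually inverse.

In both cases, then, $\Tr_g\log K=0$ unless $g$ is thin and preserves a lane, that is, unless $g$ is conjugate to a power $w^n$ of a prime. In that event, the invariant lanes form one $Z(g)$-orbit, and $\<g\>$ has index $n$ in each stabilizer $Z(g)_\Sigma$, by Corollary~\ref{cor:lanes}. Proposition~\ref{prop:sweep}, Lemma~\ref{lem:term} and Theorem~\ref{thm:marquis} give
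\[
\Tr_g\log K=\frac1{[Z(g):G]}\sum_{\Sigma\bmod G}\frac{[Z(g)_\Sigma:G_\Sigma]}{n}\,[\w^n]=\frac{[\w^n]}n\,,
\]
because the indices $[Z(g)_\Sigma:G_\Sigma]$ add up to $[Z(g):G]$.
\end{proof}

\begin{example}
Here are three instances of the theorem.
\begin{enumerate}
\item If $W$ is the free product of three groups of order $2$, then $\zeta(t)=(1+t)(1-t)^3/(1-2t)$. The product expansion begins $(1-t^3)^{-2}(1-t^4)^{-3}$, matching the primes $abc$, $acb$, $abac$, $babc$ and $cacb$.
\item For the $(2,3,7)$ triangle group, Lehmer's polynomial appears:
\[
\zeta(t)=\frac{1+t}{1+t-t^3-t^4-t^5-t^6-t^7+t^9+t^{10}}\,.
\]
Up to length $18$, there is one prime class of each of the lengths $3$, $5$, $7$, $11$, $13$, $16$, $17$, $18$, and there are no others.
\item If $W$ is affine, then Proposition~\ref{prop:E} gives one prime class for each orbit of rays in the arrangement of the finite Weyl group. So the Euler product has exactly $|S|-1$ factors. In type $\widetilde C_4$, the primes have lengths $5$, $6$, $7$ and $8$. The shortest and the longest are represented by the CFC elements $s_0s_2s_4s_1s_3$ and $s_0s_1s_2s_3s_4s_3s_2s_1$ studied in~\cite{BBEEGM}.
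\end{enumerate}
\end{example}

\begin{remark}
Let a group $\Gamma$ act by type-preserving automorphisms on a locally finite building of type $(W,S)$, with finitely many orbits of chambers. On the $\Gamma$-invariant functions on chambers, let $\rho(s)$ be the operator that sums over the other chambers of each $s$-panel. These operators satisfy the braid relations, and $\rho(\w)$ sums over the chambers at Weyl distance $w$. Theorem~\ref{thm:euler} thus expresses the zeta function of closed galleries of prime type through the spherical residues. For trees, this is Ihara's formula in the bipartite case.
\end{remark}

\section{Enumeration of conjugacy classes}\label{sec:enum}

Define integers $N(n)$ by $t\zeta'(t)/\zeta(t)=\sum_{n\geq1}N(n)t^n$. They satisfy a linear recurrence, which can be read from~\eqref{eq:steinberg}. Let $\mu$ and $\varphi$ be the M\"obius and Euler functions.

\begin{cor}\label{cor:necklace}
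Let $W$ be infinite, irreducible and not affine. The number of prime classes of length $n$, and the number of classes of logarithmic elements of length $n$ with full support, are respectively
\[
\frac1n\sum_{d\mid n}\mu(n/d)N(d)\qquad\text{and}\qquad\frac1n\sum_{d\mid n}\varphi(n/d)N(d)\,.
\]
\end{cor}

\begin{proof}
If $\pi(n)$ counts the prime classes of length $n$, then $N(n)=\sum_{d\mid n}d\,\pi(d)$ by Theorem~\ref{thm:euler}. The second number is $\sum_{d\mid n}\pi(d)$ by Corollary~\ref{cor:lanes}. Both formulas follow by M\"obius inversion.
\end{proof}

To count all classes, we must also record the finite group attached to each prime. Continue to assume that $W$ is infinite, irreducible and not affine. By Lemma~\ref{lem:line}, each prime class has a representative $w$ for which $|1|$ contains a segment of the axis $\gamma$ of Proposition~\ref{prop:E}. Then $F=W_w$ is a standard parabolic subgroup, and conjugation by $w$ is a diagram automorphism $\delta$ of $F$.

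For a diagram automorphism $\sigma$ of $F$, the \emph{$\sigma$-classes} are the orbits of the action $a\mapsto b^{-1}a\sigma(b)$ of $F$ on itself. Write $|c|$ for the least length of an element of a $\sigma$-class $c$.

\begin{lemma}\label{lem:essential}
The essential conjugacy classes correspond bijectively to triples consisting of a prime class $w$, an integer $n\geq1$, and a $\<\delta\>$-orbit of $\delta^n$-classes $c$ of $F$. The class corresponding to a triple has length $n\ell(w)+|c|$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:E}, an essential element is conjugate t\-o some $aw^n$ with $a\in F$, and it determines $n$ and the class of $w$. Any two elements of $Fw^n$ have a common power with the same exponent. So if they are conjugate in $W$, they are conjugate in $E=F\rtimes\<w\>$. This gives the bijection.

Let $g=aw^n$, and let $x$ be a chamber in the lane containing $|b|$, where $b\in F$. Exactly $\ell(b^{-1}a\delta^n(b))$ walls of $F$ separate $x$ from $gx$. Let $d'$ count the other walls separating two chambers. This is an $E$-invariant pseudometric that vanishes on $F$, so
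\[
d'(x,gx)\geq\lim_{k\to\infty}d'(1,g^k)/k=n\ell(w)\,,
\]
with equality for $x=b$. Minimizing over $x$ gives the length.
\end{proof}

We detect the pair $(F,\delta)$ with representations of $B^+$. For a spherical set $J$, a \emph{$J$-frame} is an isomorphism $\iota$ from $W_J$ onto a parabolic subgroup $P$, together with a $P$-sector $O$ whose bounding reflections are $\iota(J)$. Its \emph{domain} is the convex set of chambers that lie in $O$ and are close to every wall of $P$. Only finitely many $J$-frames have $1$ in their domain. Let $V_J$ be the complex vector space with these frames as a basis.

Let $s\in S$ send a basis frame to its $s$-translate if that is again a basis frame, and to $0$ otherwise. A word then acts on a frame by translation or by zero, according to whether its gallery stays in the domain of the translated frame. Domains are convex, so this defines a representation of $B^+$. It commutes with the action of the diagram automorphisms of $W_J$ by precomposition. Let $\rho_1,\dots,\rho_r$ be the representations of $B^+$ on the eigenspaces of all these automorphisms, for all spherical $J$.

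Write $C(t)$ for the generating function of conjugacy classes by length. Write $C^{\mathrm{ess}}_I(t)$ and $C^{\mathrm{fin}}_I(t)$ for those of the essential classes and of the finite-order classes of $W_I$. The latter is a polynomial.

\begin{theorem}\label{thm:growth}
For any Coxeter system,
\[
C(t)=\sum_I C^{\mathrm{fin}}_{I^\perp}(t)\prod_{I'}C^{\mathrm{ess}}_{I'}(t)\,,
\]
where $I$ runs over the subsets of $S$ with no spherical component, and $I'$ runs over the components of $I$. If $W$ is irreducible affine, then $C^{\mathrm{ess}}_S(t)$ is rational. If $W$ is infinite, irreducible and not affine, then
\[
C^{\mathrm{ess}}_S(t)=\sum_{k\geq1}\frac{\varphi(k)}k\sum_{i=1}^r a_{i,k}(t)\log\zeta(\rho_i,t^k)\,.
\]
The coefficients $a_{i,k}(t)$ are polynomials, periodic in $k$, and are constructed below from the finite parabolic subgroups.
\end{theorem}

\begin{proof}
By considering parabolic closures, every class meets some $W_I\times W_{I^\perp}$ in an element that is essential in each component of $I$ and has finite order in $W_{I^\perp}$. By Theorem~\ref{thm:krammer}(i), the class determines $I$ and the conjugacy class of this element in the product. Projection onto the residue $W_{I\cup I^\perp}$ shows that the minimal length is attained in the product. This proves the first formula. The affine case is due to Evetts~\cite{Ev}.

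For the last formula, let $f_k(F,\sigma)=\sum_ct^{|c|}$, summed over the $\sigma^k$-classes $c$ with $\sigma(c)=c$. This polynomial is periodic in $k$. The automorphism $\delta^n$ fixes every $\delta^n$-class, so we can count $\<\delta\>$-orbits by Burnside's lemma for a cyclic group of order $n$. Writing $n=kd$, Lemma~\ref{lem:essential} gives
\begin{equation}\label{eq:burnside}
C^{\mathrm{ess}}_S(t)=\sum_{k\geq1}\frac{\varphi(k)}k\sum_{w\in\mathcal P}\sum_{d\geq1}\frac{f_k(F,\delta^d)}d\,t^{kd\ell(w)}\,.
\end{equation}

Let $\sigma$ be a diagram automorphism of $W_J$. The trace of $\sigma^{-1}\w^d$ on $V_J$ counts the basis frames $(\iota,O)$ such that $w^d$ preserves $O$ and $w^d\iota(a)w^{-d}=\iota(\sigma(a))$ for all $a$. The condition on the gallery is automatic, by convexity. The image of such an $\iota$ lies in $F$, by Proposition~\ref{prop:E}. Conversely, $|1|$ meets every wall of $F$, so any frame with image in $F$ and $|1|\subseteq O$ is a basis frame.

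The trace therefore depends only on the isomorphism types of $(W_J,\sigma)$ and $(F,\delta^d)$. It is zero if $|J|$ exceeds the rank of $F$. If the ranks are equal, it is nonzero exactly when the two types agree. So these traces form an invertible triangular matrix, indexed by the finitely many types. Inverting this matrix and splitting into eigenspaces, we get polynomials $a_{i,k}(t)$, independent of $w$ and $d$, with
\[
f_k(F,\delta^d)=\sum_ia_{i,k}(t)\tr\rho_i(\w^d)\,.
\]
Substitute this into~\eqref{eq:burnside} and apply Theorem~\ref{thm:euler}.
\end{proof}

\section{The prime geodesic theorem}\label{sec:asymptotic}

In this section, $W$ is infinite, irreducible and not affine, and $\omega>1$ is its exponential growth rate. A set of elements or classes is \emph{negligible} if it has $O(\theta^n)$ members of length $n$, for some $\theta<\omega$.

Ciobanu and Genevois~\cite{CG} proved that the Cayley graph of $W$ has a contracting element. So Yang's results~\cite[Theorems B and C]{Ya} apply, and they give the following.

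\begin{theorem}\label{thm:yang}
The number of elements of length at most $n$ lies between two positive constant multiples of $\omega^n$. Moreover, there is an $\varepsilon\geq0$ with the following property. For every $g\in W$ and all $v$ outside a negligible set depending on $g$, each minimal gallery from $1$ to $v$ passes within distance $\varepsilon$ of both $u$ and $ug$, for some $u\in W$.
\end{theorem}

\begin{lemma}\label{lem:gap}
The proper standard parabolic subgroups are negligible. Outside a negligible set, every conjugacy class is the class of a power of a prime that has no parallel walls.
\end{lemma}

\begin{proof}
Let $U$ be the set of all $x^{-1}y$ such that $x$ and $y$ lie in a common proper residue, or are close to a common wall. By convexity, every segment of a minimal gallery from $1$ to an element of $U$ represents an element of $U$.

The chambers close to the wall of $s$ form finitely many $Z(s)$-orbits. So the set of all $aub$, with $u\in U$ and $\ell(a),\ell(b)\leq\varepsilon$, is covered by finitely many cosets of conjugates of the groups $Z(s)$ and $W_I$ with $I\neq S$. These groups have infinite index, since $W$ is infinite and irreducible. By Neumann's lemma~\cite{Ne}, some $g$ lies outside that set. Theorem~\ref{thm:yang} for this $g$ shows that $U$ is negligible.

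Every non-essential class has a shortest element in a proper standard parabolic subgroup. Every prime class with $F\neq1$ has a logarithmic representative in $U$. Now apply Lemma~\ref{lem:essential}.
\end{proof}

\begin{theorem}\label{thm:pgt}
The number of conjugacy classes of length $n$ in $W$ is $\omega^n/n+O(\theta^n)$, for some $\theta<\omega$. The same is true of the number of prime classes.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:necklace} and Lemma~\ref{lem:gap}, both numbers are $N(n)/n+O(\theta^n)$. By~\eqref{eq:steinberg}, the zeros of every $W_I(t)$ are roots of unity. So by Lemma~\ref{lem:gap}, in a disc of radius slightly more than $1/\omega$, the function $\zeta(t)$ has no zeros and has the same poles as $W(t)$. These poles are simple by Theorem~\ref{thm:yang}.

For $|\xi|=1$, comparing $\log|\zeta(t)|$ with $\log|\zeta(\xi t)|$ as $t$ increases to $1/\omega$ shows that $\xi/\omega$ is a pole if and only if
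\[
\sum_n\frac{N(n)}{n\,\omega^n}\,(1-\operatorname{Re}\xi^n)<\infty\,.
\]
Since $N(n)\geq0$, such $\xi$ are closed under multiplication. They are finite in number, so they are the $p$th roots of unity for some $p$. Thus $N(n)=p\,\omega^n+O(\theta^n)$ if $p\mid n$, and $N(n)=O(\theta^n)$ otherwise. It remains to show that $p=1$. We do this by inserting one letter into a typical logarithmic element.

By Lemma~\ref{lem:gap}, there is a prime $w$ with no parallel walls. Consequently,
\begin{itemize}
\item[($*$)] if a wall passes within a fixed distance of $w^i$ and of $w^j$, then $|i-j|$ is bounded.
\end{itemize}
Let $\mathcal H$ be the set of chambers that lie on a minimal gallery from $w^{-k}$ to $w^k$, for some $k$. Families of pairwise crossing walls have bounded size~\cite{NR}. So by Dilworth's theorem, the walls crossed by each half of the periodic gallery of $w$ form finitely many nested chains. A chamber of $\mathcal H$ is separated from $1$ by an initial segment of each chain, and by no other walls. Hence $\mathcal H$ has polynomial growth, and $\mathcal H\neq W$.

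Choose $c\in\mathcal H$ and $s\in S$ with $cs\notin\mathcal H$, where $c$ lies between $w^{-k}$ and $w^k$. The wall $H$ between $c$ and $cs$ is not crossed by the periodic gallery. Let $m$ be large, and let $a$ and $b$ be chambers within $\varepsilon$ of $w^{-m}$ and $w^m$, respectively. We make three observations.

First, no wall is close to both $c$ and $a$, or to both $c$ and $b$. This follows from~($*$), since a wall close to a chamber is at a bounded distance from it.

Second, $c$ lies on a minimal gallery from $a$ to $b$. Suppose that a wall separates $c$ from both $a$ and $b$. At least one of $w^{\pm m}$, say $w^m$, is on the side of $c$, so the wall passes near $w^m$. If $w^{-m}$ is also on that side, the wall passes near $w^{-m}$. If not, it is crossed by the periodic gallery before $w^k$. Both cases contradict~($*$).

Third, $a$, $b$ and $c$ lie on the same side of $H$, again by~($*$). Hence $d(a,r_Hb)>d(a,b)$, and so inserting the letter $s$ at $c$ into a minimal gallery from $a$ to $b$ gives a minimal gallery from $a$ to $r_Hb$.

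Now apply Theorem~\ref{thm:yang} with $g=w^{2m}$. Outside a negligible set, every logarithmic element $v$ has a reduced expression whose gallery passes through a translate of such a triple $a,c,b$, in one direction or the other. Insert $s$ at $c$ to obtain a word $\mathsf v'$. We claim that all powers of $\mathsf v'$ are reduced.

If not, take a shortest non-reduced subword of a power. Its first and last letters cross the same wall, and all of its chambers are close to that wall, by convexity. It contains an inserted letter, since $v$ is logarithmic. By the third observation, it extends past the corresponding copy of $a$ or of $r_Hb$. This contradicts the first observation.

So $\mathsf v'$ represents a logarithmic element $v'$ of length $\ell(v)+1$. We have $v=rv'$, where $r$ is the reflection in a wall crossed by the periodic gallery of $v'$. These walls form $\ell(v')$ orbits under $\<v'\>$, and braid relations and cyclic shifts change the set of them only by translation. By Theorem~\ref{thm:marquis}, at most $\ell(v')$ classes of elements $v$ therefore give the same class of $v'$.

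For large $n$ divisible by $p$, it follows that the number of classes of length $n+1$ is at least a constant multiple of $\omega^n/n^2$. Hence $p$ divides $n+1$, and $p=1$.
\end{proof}

\section{Conclusions and Future Work}

Logarithmic elements entered~\cite{BBEEGM} as a step toward a cyclic version of Matsumoto's theorem. Theorem~\ref{thm:euler} shows that they also determine the growth of the group, up to factors coming from finite parabolic subgroups. Indeed, the alternating product is $1$ for a reducible system, so M\"obius inversion writes the Poincar\'e series of any Coxeter group as the product of the functions $\zeta(t)$ of its irreducible standard parabolic subgroups. The infinite ones contribute one Euler factor for each of their prime classes.

Several questions remain. We have not interpreted the factors coming from finite parabolic subgroups, and it would be natural to describe them by periodic elements of the Artin monoid. The coefficients in Theorem~\ref{thm:growth} come from inverting a finite matrix, and a closed form for them would be welcome. The error term in Theorem~\ref{thm:pgt} is controlled by the subdominant poles of the functions $\zeta(\rho_i,t)$ and by the growth of the proper parabolic subgroups, but we do not know the best exponent in general. Finally, one could refine Corollary~\ref{cor:necklace} by a suitable choice of $\rho$, for instance to count the logarithmic classes that contain a CFC element.

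\end{document}
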